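# Online Car-Sharing with Any Number of Locations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liang, Lai, Chen and Iwama determined the competitive ratio of online car-sharing with $k$ cars and two locations. We treat any number $m$ of locations.

When the requests of a stage are decided together, the optimal deterministic ratio is exactly $2k/(k+\lfloor k/(2m-3)\rfloor)$ for all $k\ge1$ and $m\ge3$. When requests are decided one at a time, the optimal randomized ratio is $2-\Theta(2^{-m})$.

If round trips are also allowed, we find both randomized ratios exactly for every $k$. They are $2-1/m$ for batch decisions and the $m$-bonacci constant for sequential decisions.

## 1. Introduction

### The model

There are $k$ cars and a set $V$ of $m$ locations. In each stage $t=1,2,\dots$, finitely many requests $(u,v)$ arrive, with origin $u$ and destination $v$. A ride takes one stage. An empty move between any two locations takes one stage and costs nothing. Requests are booked one stage ahead, so in stage $t$ each car is in one of two states.

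* A car that served a ride ending at $u$ in stage $t-1$ is *parked at $u$*. It can serve one request with origin $u$.
* Every other car is *free* and can serve any one request. All cars are free in stage 1.

The goal is to accept, and serve, as many requests as possible. In the **sequential** model, each request is accepted or rejected on arrival. In the **batch** model, the algorithm first sees all requests of the stage.

In the **one-way** problem, every request has $u\ne v$. In the problem **with round trips**, $u=v$ is also allowed. The one-way problems with $m=2$ are exactly $k$S2L-F (sequential) and $k$S2L-S (batch) of [1].

An algorithm is $c$-competitive if $c\cdot\mathbb E[\mathrm{ALG}]\ge \mathrm{OPT}$ on every fixed input. The *optimal ratio* is the infimum of the achievable values of $c$.

### Previous results

For two locations, Luo, Erlebach and Xu proved that the deterministic sequential ratio is $2$ for $k=2$ [2] and $3/2$ when $3\mid k$ [3]. Liang, Lai, Chen and Iwama [1] settled all $k\ge2$. Their optimal deterministic ratios are

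$$\frac{2k}{k+\lfloor k/3\rfloor}\ \text{ (sequential)},\qquad \frac{2k}{k+\lfloor k/2\rfloor}\ \text{ (batch)},$$

and their randomized ratios are $3/2$ and $4/3$.

Larger networks have been studied in related models. On stars with unit travel times, [4] gives a tight ratio of $2$ for even $k$. On general networks, [5, 6] give bounds in terms of the ratio between the longest and the shortest ride. In our model the greedy algorithm is $2$-competitive. To my knowledge, no ratio below $2$ was known for any $m\ge3$.

### New results

The bounds of [1] are tight, so we strengthen them by removing the restriction to two locations.

**Theorem 1.** For every $k\ge1$, the optimal deterministic ratio in the batch model is

$$\frac{2k}{k+\lfloor k/(2m-3)\rfloor}\quad\text{(one-way, } m\ge3),\qquad\qquad \frac{2k}{k+\lfloor k/(2m-1)\rfloor}\quad\text{(with round trips, } m\ge2).$$

For $d\ge2$, let $\varphi_d\in(1,2)$ be the *$d$-bonacci constant*, defined by

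$$\sum_{j=1}^d\varphi_d^{-j}=1 .$$

For example, $\varphi_2\approx1.618$, $\varphi_3\approx1.839$ and $\varphi_4\approx1.928$.

**Theorem 2.** With round trips, the following hold for all $k\ge1$ and $m\ge2$.

1. The optimal randomized sequential ratio is exactly $\varphi_m$.
2. The optimal randomized batch ratio is exactly $2-1/m$.
3. The optimal deterministic sequential ratio is $2$ if $k\le2^m-2$. It is at most $\varphi_m\,k/(k-2m-2)$ if $k>2m+2$, and therefore tends to $\varphi_m$ as $k\to\infty$.

**Theorem 3.** In the one-way problem, the following hold for all $k\ge1$ and $m\ge3$.

1. The optimal randomized sequential ratio $c$ satisfies
$$2-2^{2-m}<1+\frac1{3-\varphi_{m-1}}\le c\le\varphi_m<2-2^{-m}.$$
2. The optimal randomized batch ratio lies in $[2-\frac1{m-1},\,2-\frac1m]$. It equals $2-\frac1{m-1}$ when $2m-3$ divides $k$.
3. The optimal deterministic sequential ratio is $2$ if $k\le2^{m-1}-2$. It is at most $\varphi_m\,k/(k-2m-2)$ if $k>2m+2$.
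4. Suppose each stage has at most $d$ distinct destinations, for a known $d$ with $2\le d<m$. Then the optimal randomized ratios are exactly $\varphi_d$ (sequential) and $2-1/d$ (batch).

Thus the best randomized improvement over the ratio $2$ is of order $1/m$ with batching, and of order $2^{-m}$ without it.

The notions of free ("floating") cars and of balancing come from [1, 3]. Invariant (I) in Section 3 generalizes the three inequalities used in [1]. Passing rejected requests along a chain of single-resource algorithms is a technique from call admission [7]. We show that here it loses nothing in the ratio.

## 2. Notation

For a nonnegative vector $x$ on $V$, write $x(S)=\sum_{v\in S}x(v)$ and $|x|=x(V)$. Inequalities, maxima and positive parts of vectors are taken coordinatewise.

Fix an input and an offline schedule. Let $x_t(v)$ and $y_t(v)$ be the numbers of stage-$t$ requests with destination $v$ accepted by the algorithm and by the offline schedule, respectively. Put $a_t=|x_t|$, $b_t=|y_t|$ and $x_0=y_0=0$.

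A set of stage-$t$ requests, of which $o(u)$ have origin $u$, is feasible for the algorithm exactly when

$$|(o-x_{t-1})^+|\le k-a_{t-1}. \tag{1}$$

The same condition, with $y$ and $b$, applies to the offline schedule. For $S\neq\emptyset$, put

$$p_t(S)=k-a_t+x_t(S),\qquad p_t^*(S)=k-b_t+y_t(S),$$

and put $p_t(\emptyset)=p^*_t(\emptyset)=0$. These are the numbers of online and offline cars that can serve a request with origin in $S$ in stage $t+1$.

## 3. The optimal deterministic batch algorithm

In this section, $d=m$ with round trips and $d=m-1$ in the one-way problem. In both cases $d\ge2$. Set

$$q=\Big\lfloor \frac{k}{2d-1}\Big\rfloor,\qquad \delta=\frac{k+q}{2k},\qquad h=(1-\delta)k=\frac{k-q}2 .$$

Then

$$h\ge(d-1)q\ge q,\qquad h+q=\delta k. \tag{2}$$

We give a polynomial-time algorithm with $\mathrm{ALG}\ge\delta\,\mathrm{OPT}$. It tries to send $q$ cars to each destination, giving lowest priority to one carefully chosen destination. It then accepts as many further requests as it can.

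### 3.1 A flow lemma

Fix a stage $t$. Let $I(T,S)$ be the number of its requests with origin in $T$ and destination in $S$.

Given nonnegative integer *caps* $c(v)$, build a network with a source, a sink, a node $f$, and an origin node and a destination node for each location. Its arcs are:

* from the source to $f$, with capacity $k-a_{t-1}$;
* from the source to each origin $u$, with capacity $x_{t-1}(u)$;
* from $f$ to each origin, with infinite capacity;
* from origin $u$ to destination $v$, with capacity $1$, for each request $(u,v)$;
* from each destination $v$ to the sink, with capacity $c(v)$.

The request sets used by integral flows are exactly the feasible sets that respect the caps.

**Lemma 4.** Let $T$ and $R$ be the origins and the destinations on the sink side of a minimum cut. Let $X$ be the request set of any integral maximum flow, and let $x$ be its vector of destination counts. Then:

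* (a) every $v$ with $x(v)<c(v)$ lies in $R$;
* (b) $X$ contains every request from $V\setminus T$ to $R$;
* (c) for every $S\subseteq R$, we have $x(S)\ge p_{t-1}(T)+I(V\setminus T,S)-c(V\setminus S)$.

*Proof.* If $T\ne\emptyset$, then $f$ is on the sink side. Hence the capacity of the cut, which equals $|X|$, is at least

$$p_{t-1}(T)+I(V\setminus T,R)+c(V\setminus R).$$

Split $X$ into the requests from $T$ to $R$, those from $V\setminus T$ to $R$, and those ending outside $R$. The three terms above are upper bounds for the sizes of these three parts. So all three bounds are attained, which gives (a) and (b).

Of the $p_{t-1}(T)$ requests of $X$ from $T$ to $R$, at most $c(V\setminus S)$ end outside $S$. Together with (b), this gives (c). ∎

### 3.2 The algorithm

In each stage the algorithm chooses a low-priority location $\ell_t$. The location $\ell_0$ is arbitrary.

For $|S|\ge2$, define the *pivot* $\pi_t(S)\in S$ as follows. If some $v\in S$ has $x_t(v)\ge q$, take such a $v$. Otherwise take an element of $S\setminus\{\ell_t\}$. Break ties by a fixed order.

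Stage $t$ proceeds as follows.

1. With all caps equal to $q$, compute a minimum cut and its sets $T,R$.
2. If $|T|\ge2$, let $\ell_t=\pi_{t-1}(T)$. Otherwise choose $\ell_t$ so that $T\subseteq\{\ell_t\}$.
3. Compute an integral maximum flow $X^1$ with cap $0$ at $\ell_t$ and cap $q$ elsewhere.
4. Raise the cap at $\ell_t$ to $q$, and augment to a maximum flow $X^2$.
5. Raise all caps to $k+1$, and augment to a maximum flow $X^3$. Accept the requests of $X^3$.

A simple augmenting path never decreases the flow on an arc into the sink. The destination vectors therefore satisfy $x^1\le x^2\le x^3=x_t$. Note that the cut from step 1 is a minimum cut for $X^2$.

### 3.3 Analysis

Let $D_t=\sum_{s\le t}(a_s-\delta b_s)$. We prove by induction that

$$D_t+p_t(S)\ge\delta\,p_t^*(S)\qquad\text{for all }S\subseteq V. \tag{I}$$

In the one-way problem we also prove that

$$D_t+p_t(S)\ge\delta\,p_t^*\big(S\setminus\{\pi_t(S)\}\big)+q\qquad\text{whenever }|S|\ge2. \tag{II}$$

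Invariant (I) for $S=\emptyset$ says that $D_t\ge0$, which is the desired guarantee. Both invariants hold at $t=0$ because $h\ge q$.

Assume that they hold at $t-1$, and write $D=D_{t-1}\ge0$. For nonempty $S$ and $S'$, put

$$G(S,S')=D_t+p_t(S)-\delta p_t^*(S')=D+h+x_t(S)-\delta y_t(S').$$

For nonempty $S$, invariant (I) says that $G(S,S)\ge0$. Invariant (II) says that $G(S,S\setminus\{\pi_t(S)\})\ge q$. Shrinking $S'$ can only increase $G(S,S')$.

**A basic estimate.** Take one of the flows $X^i$, with caps $c$. Let $T^i$ be the origin set of a corresponding minimum cut. Suppose that $x^i(v)<c(v)$ for all $v\in S$. The offline schedule satisfies

$$y_t(S)\le p^*_{t-1}(T^i)+I(V\setminus T^i,S).$$

Combine this with Lemma 4(a) and (c), invariant (I) for $T^i$ at time $t-1$, and $\delta\le1$. We obtain

$$D+x_t(S)-\delta y_t(S)\ge-c(V\setminus S). \tag{3}$$

Taking $i=3$ and $S=V$ gives $D_t\ge0$. This is (I) for the empty set.

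Call a nonempty set $S$ *short* if $x_t(v)<q$ for every $v\in S$.

**Nonempty sets that are not short.** Here $G(S,S)\ge h+q-\delta k=0$, so (I) holds. If $|S|\ge2$, then $x_t(\pi_t(S))\ge q$. Thus (II) for $S$ follows from (I) for $S\setminus\{\pi_t(S)\}$, once (I) has been proved for all sets.

**Short sets.** Applying (3) to $X^2$ gives

$$G(S,S)\ge h-(m-|S|)q. \tag{4}$$

With round trips, $h\ge(m-1)q$. So (I) holds, and the proof for that problem is complete.

In the one-way problem, $h\ge(m-2)q$. Write $\ell=\ell_t$. There are three cases.

*Case 1: $\ell\notin S$.* Applying (3) to $X^1$ gives

$$G(S,S)\ge h-(m-1-|S|)q\ge(|S|-1)q.$$

Both invariants follow.

*Case 2: $|S|\ge3$.* By (4), $G(S,S)\ge q$. Both invariants follow.

*Case 3: $\ell\in S$ and $|S|\le2$.* We claim that

$$G(S,\{\ell\})\ge(|S|-1)q. \tag{5}$$

For $S=\{\ell\}$, this is (I). For $S=\{\ell,v\}$, the pivot is $v$, so (5) is (II), while (I) follows from (4). It remains to prove (5). Use the sets $T,R$ from step 1, and note that $S\subseteq R$ by Lemma 4(a).

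Suppose first that $|T|\le1$. Then $T\subseteq\{\ell\}$, and there is no request $(\ell,\ell)$. By Lemma 4(b), $X^2$ contains every request ending at $\ell$. Hence $x_t(\ell)\ge y_t(\ell)$, and $G(S,\{\ell\})\ge h\ge q$.

Suppose next that $|T|\ge2$. Then $\ell=\pi_{t-1}(T)$. Since there is no request $(\ell,\ell)$,

$$y_t(\ell)\le p^*_{t-1}(T\setminus\{\ell\})+I(V\setminus T,\{\ell\}).$$

By Lemma 4(c),

$$x_t(S)\ge p_{t-1}(T)+I(V\setminus T,S)-(m-|S|)q.$$

Invariant (II) for $T$ at time $t-1$ now gives

$$G(S,\{\ell\})\ge h+q-(m-|S|)q\ge(|S|-1)q.$$

This proves (5) and completes the induction. The algorithm is therefore $2k/(k+q)$-competitive. ∎

## 4. Cascade algorithms

In this section, each stage has at most $d$ distinct destinations. This always holds for $d=m$. Round trips may or may not be allowed. Write $\varphi=\varphi_d$.

### 4.1 Pools

A *pool* is a group of $\kappa$ cars. During one stage it is offered a sequence of requests, each of which any of its cars could serve. It accepts at most $\kappa$ of them. Let $w$ and $x$ be the destination vectors of the offered and the accepted requests.

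A rule for the pool is **$(\gamma,\varepsilon)$-good** if, for every offered sequence and every integer vector $z$ with $0\le z\le w$ and $|z|\le\kappa$,

$$\mathbb E\,|(z-x)^+|\le\gamma\,\mathbb E|x|+\varepsilon .$$

**Lemma 5.** Let some procedure process a sequence with destination vector $w$, accepting a vector $x'$. Offer the requests that it rejects to a $(\gamma,\varepsilon)$-good pool of $\kappa$ cars, which accepts $x''$. Assume that the pool uses independent randomness and does not influence the first procedure.

Let $z',z''\ge0$ be fixed integer vectors with $z=z'+z''\le w$ and $|z''|\le\kappa$. Then

$$\mathbb E|(z-x'-x'')^+|\le\mathbb E|(z'-x')^+|+\gamma\,\mathbb E|x''|+\varepsilon.$$

*Proof.* Condition on the randomness of the first procedure. Put $\tilde z=(z-\max(x',z'))^+$. Then $\tilde z\le z''$ and $\tilde z\le w-x'$, so the guarantee of the pool applies to $\tilde z$.

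In each coordinate, $(z-x')^+=(z'-x')^+ +\tilde z$. Consequently,

$$(z-x'-x'')^+\le(z'-x')^+ +(\tilde z-x'')^+ .$$

Sum over the coordinates and take expectations. ∎

The **cascade** works as follows. In each stage, the cars parked at $u$ form a pool $P_u$, and the free cars form a pool $P_*$. A request $(u,v)$ is offered to $P_u$. If $P_u$ rejects it, it is offered to $P_*$. Every pool uses fresh randomness in every stage.

**Lemma 6.** If all pools use $(\gamma,0)$-good rules, the cascade is $(1+\gamma)$-competitive.

*Proof.* We use the potential $g_t=|(x_t-y_t)^+|$. Note that

$$|(y_t-x_t)^+|=g_t+b_t-a_t. \tag{6}$$

Condition on the history before stage $t$. Let $o$ be the origin vector of the requests served offline in stage $t$. By (6) and the offline version of (1),

$$|(o-x_{t-1})^+|\le|(o-y_{t-1})^+|+|(y_{t-1}-x_{t-1})^+|\le(k-a_{t-1})+g_{t-1}.$$

For each $u$, assign $\min(o(u),x_{t-1}(u))$ of the offline requests with origin $u$ to $P_u$. Assign as many of the remaining offline requests as possible, up to $k-a_{t-1}$, to $P_*$. By the last inequality, at most $g_{t-1}$ offline requests remain unassigned.

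Let $z_u$ and $z_*$ be the destination vectors of the requests assigned to $P_u$ and $P_*$. Put $z=z_*+\sum_u z_u$. By (6),

$$g_t+b_t-a_t\le g_{t-1}+|(z-x_t)^+|. \tag{7}$$

Let $\xi_u$ be the vector accepted by $P_u$. Put $x'=\sum_u\xi_u$ and $z'=\sum_u z_u$. Since the pools $P_u$ are good,

$$\mathbb E|(z'-x')^+|\le\sum_u\mathbb E|(z_u-\xi_u)^+|\le\gamma\,\mathbb E|x'|.$$

Applying Lemma 5 to $P_*$ gives

$$\mathbb E|(z-x_t)^+|\le\gamma\,\mathbb E a_t. \tag{8}$$

Combine (7) and (8) and remove the conditioning. This gives

$$b_t+\mathbb E g_t\le\mathbb E g_{t-1}+(1+\gamma)\,\mathbb E a_t.$$

Sum over $t$, using $g_0=0$ and $g_t\ge0$. ∎

### 4.2 Rules built from single cars

Arrange the cars of a pool in a chain. Each car is offered the requests rejected by all earlier cars, and uses its own randomness. If every car uses a $(\gamma,0)$-good rule, then so does the whole pool. This follows from Lemma 5 by induction on $\kappa$, splitting $z$ so that $|z'|\le\kappa-1$ and $|z''|\le1$.

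For one car, being $(\gamma,0)$-good means that every offered destination $v$ satisfies

$$\Pr[\text{the car does not accept a request to }v]\le\gamma\,\Pr[\text{the car accepts a request}]. \tag{9}$$

**Greedy rule.** Accept the first offered request. Then (9) holds with $\gamma=1$.

**Batch rule.** Choose one of the distinct offered destinations uniformly at random, and accept a request to it. Then (9) holds with $\gamma=1-1/d$.

**Sequential rule.** Draw $J\in\{1,\dots,d\}$ with $\Pr[J=j]=\varphi^{-j}$. Accept the first request to the $J$-th distinct destination offered, if there is one.

To check (9) for this rule, suppose that $r\le d$ distinct destinations are offered. Each is chosen with probability at least $\varphi^{-r}$. The car accepts a request with probability

$$\sum_{j=1}^r\varphi^{-j}=\frac{1-\varphi^{-r}}{\varphi-1}.$$

So (9) holds with $\gamma=\varphi-1$.

Lemma 6 now gives the following.

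**Proposition 7.** For every $k\ge1$, there are a $2$-competitive deterministic sequential algorithm, a $(2-1/d)$-competitive randomized batch algorithm, and a $\varphi_d$-competitive randomized sequential algorithm.

### 4.3 A deterministic sequential algorithm

**Proposition 8.** For $k>2m+2$, there is a deterministic sequential algorithm with ratio at most $\varphi_d\,k/(k-2m-2)$.

*Proof.* Put $\gamma=\varphi-1$. A pool of $\kappa$ cars accepts a request to $v$ exactly when the inequality $\gamma|x|+x(v)\le\kappa$ would hold after accepting it.

*The rule accepts at most $\kappa$ requests.* List the accepted destinations $v_1,\dots,v_r$ in the order of their last acceptances. Using the final counts, put $X_j=\sum_{i\le j}x(v_i)$. At the last acceptance for $v_j$, at least $X_j$ requests have been accepted. Hence

$$\gamma X_j+(X_j-X_{j-1})\le\kappa,$$

that is, $X_j\le(\kappa+X_{j-1})/\varphi$. It follows that $X_r\le\kappa\sum_{j\le r}\varphi^{-j}\le\kappa$.

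*The rule is $(\gamma,\varphi)$-good.* If $z\le x$, there is nothing to prove. Otherwise some $v$ has $x(v)<z(v)$, so a request to $v$ was rejected. The final counts then satisfy $\gamma|x|+x(v)>\kappa-\varphi$. Therefore

$$|(z-x)^+|\le|z|-x(v)\le\kappa-x(v)<\gamma|x|+\varphi .$$

*The algorithm.* Put $L=m+1$. Run the cascade with this rule on $k'=k-2L$ cars. Keep $L$ reserve cars for odd stages and $L$ for even stages. Reserve cars are always free in their own stages, and they accept the first $L$ requests that the cascade rejects. If the cascade rejects $r_t$ requests in stage $t$, the reserve serves $\min(L,r_t)$ of them.

Compare the cascade with an optimal offline schedule for $k'$ cars, as in Lemma 6. Here $x_t$ and $a_t$ count only the requests accepted by the cascade. There are $L$ pools, so (8) becomes $|(z-x_t)^+|\le\gamma a_t+\varphi L$. Also $|(z-x_t)^+|\le r_t$, because $z$ counts actual requests of the stage. Thus

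$$|(z-x_t)^+|\le\gamma a_t+\varphi\min(L,r_t).$$

Summing (7) over $t$ gives $\mathrm{OPT}_{k'}\le\varphi\cdot\mathrm{ALG}$. Finally, $\mathrm{OPT}_{k'}\ge(k'/k)\,\mathrm{OPT}_k$, by keeping the $k'$ busiest cars of an optimal schedule. ∎

## 5. Lower bounds

Let $2\le d\le m$ with round trips, or $2\le d\le m-1$ in the one-way problem. Every origin then has at least $d$ permitted destinations.

A *block* consists of $k$ identical requests. In stage $t$, the adversary has a location $u_t$ and fixes distinct permitted destinations $v_1,\dots,v_d$. It presents the blocks

$$(u_t,v_1),\ \dots,\ (u_t,v_j)$$

for some $1\le j\le d$, and then chooses $u_{t+1}\in\{v_1,\dots,v_j\}$.

Serving the block $(u_t,u_{t+1})$ in every stage is feasible, so $\mathrm{OPT}=nk$ after $n$ stages. Against a randomized algorithm, all choices below depend only on expectations. The resulting input is therefore fixed in advance.

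**Proposition 9.** In the batch model, every randomized algorithm has ratio at least $2-1/d$. Every deterministic algorithm has ratio at least $2k/(k+q)$, where $q=\lfloor k/(2d-1)\rfloor$.

*Proof.* Present all $d$ blocks. Let $u_{t+1}$ be the destination $v_i$ that minimizes $\mathbb E x_t(v_i)$. We always have

$$a_{t+1}\le k-a_t+x_t(u_{t+1}). \tag{10}$$

Hence $\mathbb E a_{t+1}+(1-1/d)\,\mathbb E a_t\le k$. Summing gives $(2-1/d)\,\mathbb E[\mathrm{ALG}]\le(n+1)k$. Letting $n\to\infty$ proves the first claim.

Now let the algorithm be deterministic. If $x_t(u_{t+1})\le q$, then (10) gives $a_t+a_{t+1}\le k+q$. Otherwise each of the other $d-1$ destinations received at least $q+1$ cars, and

$$a_{t+1}\le k-(d-1)(q+1)\le\frac{k+q}2 .$$

The last inequality is equivalent to $k\le(2d-1)q+2d-2$, which holds by the definition of $q$.

Working backwards from stage $n$, we can therefore remove one or two stages at a time, with average profit at most $(k+q)/2$, until at most one stage remains. So $\mathrm{ALG}\le n(k+q)/2+k$. Let $n\to\infty$. ∎

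**Proposition 10.** In the sequential model, every randomized algorithm has ratio at least $\varphi_d$. If $k\le2^d-2$, every deterministic algorithm has ratio at least $2$.

*Proof.* Suppose that the first $t-1$ stages have been fixed. Put $Q_t=\mathbb E\,p_{t-1}(\{u_t\})\in[0,k]$.

Let $X_j$ be the expected number of requests accepted from the first $j$ blocks of stage $t$. This number does not depend on whether more blocks follow. We have $X_0=0$ and $X_d\le Q_t$.

Some $j\in\{1,\dots,d\}$ satisfies

$$\varphi_dX_j-X_{j-1}\le Q_t .$$

Otherwise induction would give $X_d>Q_t\sum_{i=1}^d\varphi_d^{-i}=Q_t$.

End the stage after this block $j$, and put $u_{t+1}=v_j$. Then $\mathbb E a_t=X_j$ and $Q_{t+1}=k-X_{j-1}$. Thus

$$\varphi_d\,\mathbb E a_t\le k+Q_t-Q_{t+1}.$$

Summing gives $\varphi_d\,\mathbb E[\mathrm{ALG}]\le(n+1)k$, which proves the first claim.

For a deterministic algorithm, $X_j$ and $Q_t$ are integers. Suppose that $k\le 2^d-2$ and that $2X_j-X_{j-1}\ge Q_t+1$ for all $j$. Then

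$$X_d\ge(Q_t+1)(1-2^{-d})>Q_t,$$

because $Q_t+1<2^d$. This is impossible, so some $j$ has $2X_j-X_{j-1}\le Q_t$. The argument above then applies with $2$ in place of $\varphi_d$. ∎

In the one-way problem, the adversary can do better by using all $m$ destinations in the first stage.

**Proposition 11.** In the one-way sequential problem with $m\ge3$, every randomized algorithm has ratio at least $1+1/(3-\varphi_{m-1})$.

*Proof.* Put $\beta=\varphi_{m-1}$ and $\gamma=\beta-1\in(0,1)$. The definition of $\beta$ gives

$$\sum_{i=1}^{m-1}\beta^{-i}=1,\qquad\sum_{i=1}^{m-2}\beta^{-i}=\gamma. \tag{11}$$

Suppose that $\mathbb E[\mathrm{ALG}]\ge\delta\,\mathrm{OPT}$ on all inputs, with $\delta>0$.

In stage 1, prepare $r=m$ blocks with distinct destinations and arbitrary permitted origins. In each later stage, prepare $r=m-1$ blocks from $u_t$, as before. Each stage ends after some block $j$, and $u_{t+1}$ is the destination of that block. All cars are initially free, so $\mathrm{OPT}=tk$ after $t$ stages.

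Define $X_j$ and $Q_t$ as in Proposition 10, with $Q_1=k$. Put

$$D_t=\sum_{s\le t}\mathbb E a_s-\delta tk,\qquad \sigma_t=\beta D_t+Q_{t+1}.$$

Competitiveness gives $D_t\ge0$, so $\sigma_t\ge0$.

In stage $t$, let $Y_j=D_{t-1}+X_j-\delta k$. This is the value of $D_t$ if the stage ends after block $j$. Hence $Y_1\ge0$. Also $Y_r\le D_{t-1}+Q_t-\delta k$.

End the stage at the index $j\in\{2,\dots,r\}$ that minimizes $\beta Y_j-Y_{j-1}$, and call the minimum $\mu$. Then $Y_i\ge(\mu+Y_{i-1})/\beta$ for $2\le i\le r$. Iterating from $Y_1\ge0$ gives

$$\mu\sum_{i=1}^{r-1}\beta^{-i}\le D_{t-1}+Q_t-\delta k. \tag{12}$$

Since $Q_{t+1}=k-X_{j-1}$, we also have

$$\sigma_t=\mu+D_{t-1}+(1-\delta)k. \tag{13}$$

For $t=1$, relations (11)–(13) give $\sigma_1\le2(1-\delta)k$. For $t\ge2$, they give

$$\gamma\sigma_t\le\sigma_{t-1}-\delta k+\gamma(1-\delta)k.$$

Equivalently, $\gamma(\sigma_t-\sigma^*)\le\sigma_{t-1}-\sigma^*$, where

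$$\sigma^*=\frac{\delta-\gamma(1-\delta)}{1-\gamma}\,k .$$

If $\sigma_1<\sigma^*$, then $\sigma_t\to-\infty$, a contradiction. Therefore $\sigma^*\le2(1-\delta)k$. This rearranges to $\delta\le(2-\gamma)(1-\delta)$, that is, $1/\delta\ge1+1/(3-\beta)$. ∎

## 6. Proofs of the theorems

**Theorem 1** follows from Section 3 and Proposition 9, with $d=m-1$ in the one-way problem and $d=m$ with round trips.

**Theorem 2** follows from Propositions 7–10 with $d=m$.

For **Theorem 3**, we first note that

$$2-2^{1-d}<\varphi_d<2-2^{-d}.$$

Summing the geometric series gives $2-\varphi_d=\varphi_d^{-d}>2^{-d}$, which is the upper estimate. For the lower estimate, put $\theta=1-2^{-d}$. Then

$$\sum_{j=1}^d(2\theta)^{-j}>\theta^{-1}\sum_{j=1}^d2^{-j}=1,$$

so $\varphi_d>2\theta$. Also, $1+1/(3-\beta)>\beta$ for $1<\beta<2$, since this is equivalent to $(2-\beta)^2>0$.

The four parts now follow.

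1. Use these estimates, Proposition 7 with $d=m$, and Proposition 11.
2. Use Proposition 7 with $d=m$ and Proposition 9 with $d=m-1$. When $2m-3$ divides $k$, the ratio in Theorem 1 equals $2-1/(m-1)$.
3. Use Propositions 7 and 8 with $d=m$, and Proposition 10 with $d=m-1$.
4. Use Propositions 7, 9 and 10. The inputs in the last two have at most $d$ destinations per stage. ∎

**What remains open.** Three quantities are bounded here but not determined exactly:

* the one-way sequential ratio for $m\ge3$ (for $m=3$, the randomized ratio lies between $1.723$ and $1.840$);
* the deterministic sequential ratio with round trips for a fixed $k\ge2^m-1$;
* the randomized one-way batch ratio when $2m-3$ does not divide $k$.
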